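\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\I}{I}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_\ell}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gf}{\mathfrak{g}}
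\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}

\begin{document}
\title{Nilpotent Galois Groups of Fields:\\ Relations Among Finitely Many Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $\neq \ell$ which contains an algebraically closed field, and consider the graded group algebra of its maximal pro-$\ell$ Galois group.
We prove that every relation among finitely many elements of degree one, in any degree, follows from the commutation of inertia with decomposition elements of valuations.
In particular, any such elements generate a Koszul algebra.
For these fields, this extends Weigel's conjecture to Galois groups which are not finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the maximal pro-$\ell$ Galois group of a field $K$ with enough roots of unity.
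Several conjectures predict that the nilpotent quotients of $G$ are governed by the quotient of class two.
{\sc Positselski} \cite{Pos} conjectured that the cohomology of $G$ is Koszul, and he related this to the freeness conjecture of {\sc Bogomolov} \cite{Bog} on commutator subgroups.
On the dual side, {\sc Weigel} conjectured that the graded group algebra of $G$ is Koszul if $G$ is finitely generated; see \cite{MPQT}.

Two parts of this picture are understood.
The first concerns a single commutator over an arbitrary field: if two independent elements commute in the abelian-by-central quotient, then they come from a valuation.
This goes back to {\sc Ware} \cite{War} and {\sc Bogomolov-Tschinkel} \cite{BT}, and the general statement is due to {\sc Topaz} \cite{Top1}.
The second concerns all relations, but only for finitely generated $G$.
Namely, {\sc Min\'a\v{c}-Pasini-Quadrelli-T\^an} \cite{MPQT} proved Weigel's conjecture for groups of elementary type, and {\sc Pstr\k{a}gowski} \cite{Pst} has recently shown that every finitely generated $G$ is of this type.

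The Galois groups of function fields, however, are not finitely generated.
The theorem of \cite{Pst} describes their finitely generated subgroups as abstract pro-$\ell$ groups, but it does not describe the images of these subgroups in the nilpotent quotients of $G$.
The two questions are different.
For example, if $a,b$ generate the first factor of $\Z_\ell^2 * \Z_\ell$ and $c$ generates the second, then $a$ and $c^{-1}bc$ generate a free group, although they commute in the quotient of class two.

This leaves the problem of determining which relations can hold among finitely many elements in the graded algebra of an \emph{infinitely generated} Galois group.
The present paper solves this problem, in all degrees, for every field of characteristic $\neq\ell$ which contains an algebraically closed field.

\subsection{Minimized Groups and C-pairs}

We fix a prime $\ell$, which may be $2$.
A field will be called {\bf admissible} if it contains an algebraically closed field.
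Residue fields of admissible fields are admissible.
Since they may have characteristic $\ell$, we use the language of \cite{Top3}, which makes sense in every characteristic.
For a field $K$ and a valuation $v$ of $K$, with valuation ring $(\Oc_v,\mf_v)$, value group $vK$ and residue field $Kv$, put
\[ \gf(K) := \Hom(K^\times,\F), \quad \D_v := \Hom(K^\times/(1+\mf_v),\F), \quad \I_v := \Hom(K^\times/\Oc_v^\times,\F). \]
The subspaces $\I_v \subset \D_v \subset \gf(K)$ are the {\bf minimized inertia} and {\bf decomposition} groups of $v$.
Two elements $\sigma,\tau \in \gf(K)$ form a {\bf C-pair} if $\sigma(x)\tau(1-x) = \sigma(1-x)\tau(x)$ for all $x \neq 0,1$.

\subsection{The Graded Algebra}

Suppose that $K$ is admissible of characteristic $\neq \ell$, and let $G$ be its maximal pro-$\ell$ Galois group.
Let $J^n$ denote the closed $n$-th power of the augmentation ideal of $\F[[G]]$, and put
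\[ \gr \F[[G]] := \bigoplus_{n \geq 0} J^n/J^{n+1}, \qquad G_{(n)} := G \cap (1+J^n). \]
Thus $G_{(n)}$ is the Zassenhaus filtration.
After choosing a primitive $\ell$-th root of unity, Kummer theory identifies $J/J^2 = G/G_{(2)}$ with $\gf(K)$.
We let $\Ac(K)$, resp. $\Lc(K)$, denote the subalgebra, resp. the Lie subalgebra, of $\gr\F[[G]]$ generated by $\gf(K)$.
No closure is taken here, so that $\Ac(K)$ is dense in each degree.

\subsection{Main Theorems -- The Relations}

Our first theorem is a presentation of $\Ac(K)$.

\begin{maintheorem}
\label{main: presentation}
Let $K$ be an admissible field of characteristic $\neq \ell$.
Then $\Ac(K)$ is the quotient of the tensor algebra of $\gf(K)$ by the relations
\[ \sigma\tau = \tau\sigma \qquad (\sigma \in \I_v, \ \tau \in \D_v), \]
where $v$ varies over the valuations of $K$.
\end{maintheorem}

This follows from a more precise result about finitely many elements.
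A finite graph is a {\bf Droms graph} if it can be built from the empty graph by taking disjoint unions and by adding a vertex adjacent to all others.
These graphs appear in \cite{Dro}.
By {\sc Snopce-Zalesskii} \cite{SZ}, they are the graphs whose right-angled Artin pro-$\ell$ groups are maximal pro-$\ell$ Galois groups.

\begin{maintheorem}
\label{main: finite}
Let $K$ be an admissible field of characteristic $\neq \ell$, and let $\Sigma \subset \gf(K)$ be a subspace of finite dimension $r$.
Then there are a basis $\sigma_1,\ldots,\sigma_r$ of $\Sigma$ and a Droms graph $\Gamma$ on $\{1,\ldots,r\}$ such that the subalgebra of $\gr\F[[G]]$ generated by $\Sigma$ is
\[ \F\langle \sigma_1,\ldots,\sigma_r\rangle/(\sigma_i\sigma_j-\sigma_j\sigma_i \ : \ \{i,j\} \text{ an edge of } \Gamma). \]
\end{maintheorem}

\subsection{Main Theorem -- Koszulity and Freeness}

\begin{maintheorem}
\label{main: consequences}
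Let $K$ be an admissible field of characteristic $\neq \ell$.
Then the following hold:
\begin{enumerate}
\item Every subspace of $\gf(K)$ generates a Koszul subalgebra of $\gr\F[[G]]$.
In particular, $\Ac(K)$ is Koszul.
\item The commutator subalgebra $[\Lc(K),\Lc(K)]$ is a free Lie algebra.
\item Let $g_1,\ldots,g_r \in G$ have linearly independent images in $\gf(K)$, and assume that the span of these images contains no linearly independent C-pair.
Then $g_1,\ldots,g_r$ freely generate a free pro-$\ell$ group $F$, and $F \cap G_{(n)} = F_{(n)}$ for all $n$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[Scope]
If $G$ is finitely generated, then $\Ac(K) = \gr\F[[G]]$, and its Koszulity is known by \cite{Pst} and \cite{MPQT}.
For $r = 2$, the freeness in (3) can be read off from the Galois action on the fundamental group of $\mathbb{P}^1 \smallsetminus \{0,1,\infty\}$; compare \cite{AI} and \cite{Wic}.

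For infinitely generated $G$, our theorems say nothing about relations which are infinite convergent sums.
Assertions (1) and (2) are therefore analogues, for dense subalgebras, of the conjectures of Positselski and Bogomolov.
We do not prove those conjectures themselves.
We also do not treat fields without an algebraically closed subfield.
\end{remark}

\subsection{The Method}

A tuple of distinct elements of $K$ gives a homomorphism from $G$ to a pro-$\ell$ pure braid group.
We show that these homomorphisms detect everything which is not killed by the relations of Theorem \ref{main: presentation}.
They define a Lie algebra $\pf(\Sigma)$, which we introduce in \S\ref{section: configurations}.
In \S\ref{section: free products} we give a criterion for $\pf(\Sigma)$ to be a free product, and in \S\ref{section: valuations} we show that either this criterion applies or $\Sigma$ is continuous for a valuation.

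The topology in \S\ref{section: valuations} is the one which {\sc Koenigsmann} \cite{Koe} attaches to a multiplicative subgroup.
It is non-discrete by a theorem of {\sc Turnwald} \cite{Tur}, and these two ingredients are also the starting point of \cite[\S2]{Pst}.
There the valuation is obtained from an indecomposable cup product pairing.
Here there may be no relation in degree two at all, and we use a two-dimensional form of Turnwald's argument instead.

\section{Configurations and Their Lie Algebras}
\label{section: configurations}

In \S\S\ref{section: configurations}--\ref{section: valuations}, $K$ is an admissible field of any characteristic, and $\Sigma$ is a finite-dimensional subspace of $\gf(K)$.
We let $V$ be the dual of $\Sigma$, we let $\varphi : K^\times \twoheadrightarrow V$ be the evaluation map, and we put $T := \ker\varphi$.
Note that $-1 \in T$.

All Lie algebras are positively graded over $\F$, and $\Uc$ denotes the ordinary enveloping algebra.
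The functor $\Uc$ preserves free products, and it preserves injections by the Poincar\'e-Birkhoff-Witt theorem.
A free product of connected graded algebras is the direct sum of the alternating tensor products of their augmentation ideals.
Hence a free product of injections is injective, for algebras and for Lie algebras.

\subsection{Infinitesimal Braids}

For a finite set $S$, let $\tf_S$ be the Lie algebra with generators $t_{ij} = t_{ji}$ of degree one, for $i \neq j$ in $S$, and relations
\[ [t_{ij},t_{km}] = 0, \qquad [t_{ij},t_{ik}+t_{jk}] = 0 \qquad (i,j,k,m \text{ distinct}). \]
For $S' \subset S$, the map $\tf_{S'} \to \tf_S$ has a {\bf forgetful} left inverse, which kills the generators having an index outside of $S'$.
We will use the following standard facts.

\begin{fact}
\label{fact: braids}
The following hold:
\begin{enumerate}
\item For $x \in S$, the elements $t_{xs}$ freely generate a free Lie algebra $\ff_S$, and one has $\tf_S = \ff_S \rtimes \tf_{S \smallsetminus x}$.
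\item Suppose that $S = S_1 \cup S_2$ with $S_1 \cap S_2 = \{x\}$.
There is a homomorphism $\alpha : \tf_{S_1} \to \tf_S$ which fixes $\tf_{S_1 \smallsetminus x}$ and sends $t_{xs}$ to $\sum_{u \in S_2} t_{us}$.
Its image commutes with $\tf_{S_2}$.
\item Let $k$ be algebraically closed of characteristic $\neq \ell$, let $\Conf_S \subset \mathbb{A}^S_k$ be the complement of the diagonals, and let $\Pi_S$ be its pro-$\ell$ fundamental group.
Then $\gr\F[[\Pi_S]] = \Uc(\tf_S)$, where $(t_{ij})$ is the basis dual to the Kummer classes of the functions $z_i-z_j$.
\end{enumerate}
\end{fact}

For (1), see \cite{Koh} and \cite{FR}.
Assertion (2) is immediate from the relations.
As for (3), $\Pi_S$ is the pro-$\ell$ completion of the pure braid group by \cite[Exp. XII, XIII]{SGA1}, because $\Conf_S$ has a smooth compactification over $\Z$ with normal crossings boundary.
The graded integral group ring of the pure braid group is torsion-free and is given by the relations above; see \cite{Pap}.

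\subsection{Patterns}

A {\bf configuration} is an injective map $a : S \to K$ from a non-empty finite set.
Its {\bf pattern} is the colouring $\{i,j\} \mapsto \varphi(a_i-a_j)$ of the edges of the complete graph on $S$.
Equivalently, the pattern is the linear map
\[ \rho_a : \Sigma \to \tf_S, \qquad \rho_a(\sigma) := \sum_{\{i,j\}} \sigma(a_i-a_j) \cdot t_{ij}. \]
We let $\pf(\Sigma)$ be the Lie subalgebra of $\prod_a \tf_S$ generated by the elements $(\rho_a(\sigma))_a$ for $\sigma \in \Sigma$, and we put $P(\Sigma) := \Uc(\pf(\Sigma))$.
The maps $\pf(\Sigma) \to \tf_S$ and $P(\Sigma) \to \Uc(\tf_S)$ are again denoted by $\rho_a$.

The Lie algebra $\pf(\Sigma)$ depends only on the set of patterns which occur in $K$.
It is graded, and configurations of two points show that its part of degree one is $\Sigma$.
A subspace $\Sigma' \subset \Sigma$ generates the subalgebra $\pf(\Sigma')$.
Finitely many configurations are always contained in a single one, so for every $N$ there is a configuration $a$ such that $\rho_a$ is injective on $P(\Sigma)$ in degrees $\leq N$.

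\begin{lemma}
\label{lemma: degree two}
Two elements $\sigma,\tau \in \Sigma$ commute in $\pf(\Sigma)$ if and only if they form a C-pair.
\end{lemma}
\begin{proof}
Disjoint edges commute, and two adjacent edges lie in a unique triangle.
Moreover, $t_{ij}+t_{jk}+t_{ik}$ is central in $\tf_{\{i,j,k\}}$.
Ordering $S$ and putting $u_{ijk} := (a_i-a_j)/(a_i-a_k)$, we obtain
\[ [\rho_a(\sigma),\rho_a(\tau)] = \sum_{i<j<k} \big(\sigma(u_{ijk})\tau(1-u_{ijk})-\sigma(1-u_{ijk})\tau(u_{ijk})\big)\cdot [t_{ij},t_{jk}]. \]
This vanishes for a C-pair.
The converse follows by taking $\#S = 3$.
\end{proof}

\subsection{Residue Fields}

We say that a Lie algebra is {\bf elementary} if it can be built from $0$ by taking free products and direct products with $\F$, placed in degree one.
Equivalently, it is generated by the vertices of a Droms graph, subject to the relations that adjacent vertices commute.
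Our goal is to show that $\pf(\Sigma)$ is always elementary.

\begin{fact}[{\cite[Lemma 2.1]{Top3}}]
\label{fact: residue}
Let $v$ be a valuation of the admissible field $K$.
Restriction to units gives a surjection $\D_v \to \gf(Kv)$, $\sigma \mapsto \bar\sigma$, with kernel $\I_v$.
For a valuation $w$ of $Kv$, the preimage of $\D_w$ is $\D_{w \circ v}$.
Two elements of $\D_v$ form a C-pair if and only if their images do.
\end{fact}

\begin{lemma}
\label{lemma: residue}
Suppose that $\Sigma \subset \D_v$, and let $\bar\Sigma$ be its image in $\gf(Kv)$.
If $\pf(\bar\Sigma)$ is elementary, then every linear projection $\Sigma \to \Sigma \cap \I_v$ induces an isomorphism
\[ \pf(\Sigma) \cong (\Sigma \cap \I_v) \times \pf(\bar\Sigma), \]
where the first factor is abelian.
In particular, $\pf(\Sigma)$ is elementary.
\end{lemma}
\begin{proof}
Every configuration $\bar a$ in $Kv$ lifts to a configuration $a$ in $\Oc_v$, and $\rho_a(\sigma) = \rho_{\bar a}(\bar\sigma)$.
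Thus $\sigma \mapsto \bar\sigma$ extends to a map $\pf(\Sigma) \to \pf(\bar\Sigma)$.
Together with the projection, this gives a homomorphism from left to right which is bijective in degree one.
The right side is presented by the commutation of certain pairs in degree one.
By Lemma \ref{lemma: degree two} and Fact \ref{fact: residue}, the corresponding pairs commute in $\pf(\Sigma)$.
This gives the inverse.
\end{proof}

\section{Free Products}
\label{section: free products}

\subsection{Small Elements}

For a finite subset $A \subset K$, put
\[ B_A := \{x \in K \ : \ 1+ax \in T \text{ for all } a \in A\}. \]
The fact that $B_A \neq \{0\}$ is due to Turnwald \cite{Tur}, and we follow his argument.

\begin{lemma}
\label{lemma: Ramsey}
Let $A \subset K$ be finite.
Then the following hold:
\begin{enumerate}
\item There is a finite set $\Lambda \subset K^2 \smallsetminus \{0\}$ such that, for every $y \in K$, there exists $(\lambda,\mu) \in \Lambda$ with $e := \lambda+\mu y \neq 0$ and $1/e, \ y/e \in B_A$.
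\item The set $B_A$ meets every coset of $T$ in $K^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent\emph{Proof of (1).}
Put $Q := \{(0,0),(1,0)\} \cup (A \times 0) \cup (0 \times A)$.
By the Hales-Jewett theorem \cite{HJ}, there is an $n$ such that every colouring of $Q^n$ with $\#V+1$ colours has a monochromatic combinatorial line.
Since $K$ is infinite, we may choose $b_1,\ldots,b_n \in K$ with no vanishing non-empty subsum.

Given $y$, colour $(q_j) \in Q^n$ by $\varphi(z_1+z_2y)$, where $(z_1,z_2) = \sum b_jq_j$, and use an extra colour if $z_1+z_2y = 0$.
A combinatorial line maps onto a set $d\cdot((\lambda,\mu)+Q)$, where $d \neq 0$ and $(\lambda,\mu)$ lies in a finite set independent of $y$.
Take a monochromatic line, and put $e := \lambda+\mu y$.
Its colour is not the extra one, since $e$ and $e+1$ are not both zero.
Hence $e \neq 0$ and $\varphi(e+a) = \varphi(e+ay) = \varphi(e)$ for all $a \in A$, as required.

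\vskip 6pt
\noindent\emph{Proof of (2).}
Let $C$ be a set of representatives for $K^\times/T$.
By (1), there is a non-zero $x \in B_{CA}$, and then $Cx \subset B_A$.
\end{proof}

\begin{lemma}
\label{lemma: realization}
The following hold:
\begin{enumerate}
\item For a configuration $a$, there are infinitely many $s \in K$ such that $s-a_i \in T$ for all $i$.
\item Let $a,b$ be configurations on $S_1,S_2$, where $S_1 \cap S_2 = \{x\}$.
Then there is a configuration $c$ on $S_1 \cup S_2$ with $\rho_c = \alpha \circ \rho_a+\rho_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $s = 1/\varepsilon$ with $\varepsilon \in T \cap B_A$, where $A = \{-a_i\}_i$.
Adding $s$ to $a$ and repeating gives infinitely many choices.
For (2), put $c_s := a_s$ for $s \in S_1 \smallsetminus x$ and $c_u := a_x+\varepsilon b_u$ for $u \in S_2$, where $\varepsilon \in T \cap B_A$ and $A = \{b_u/(a_x-a_s)\}_{u,s}$.
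\end{proof}

\subsection{Faithful Configurations}

For a finite set $S$ with a base point $x$, consider the left module
\[ M_S := \Uc(\tf_S)/\Uc(\tf_S)\cdot\tf_{S \smallsetminus x}. \]
By Fact \ref{fact: braids}(1), $M_S = \Uc(\ff_S)$ is the free algebra on the {\bf letters} $t_{xs}$.
The ideal $\ff_S$ acts by left multiplication, and $\tf_{S \smallsetminus x}$ acts by derivations.
A map of connected graded algebras $\rho : R \to \Uc(\tf_S)$ will be called {\bf $N$-faithful} if $b \mapsto \rho(b)\cdot 1 \in M_S$ is injective in degrees $\leq N$.

In this subsection, whenever $S = S_1 \cup S_2$ with $S_1 \cap S_2 = \{x\}$, we use $x$ as the base point of all three sets.
Then $M_S = M_{S_1} * M_{S_2}$.

\begin{lemma}
\label{lemma: nesting}
Let $Z \subset \Uc(\tf_{S_1})$ be a subspace on which $b \mapsto b\cdot 1 \in M_{S_1}$ is injective.
Then the map
\[ M_{S_2} \otimes Z \to M_S, \qquad m \otimes b \mapsto m\,\alpha(b)\cdot 1 \]
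is injective.
\end{lemma}
\begin{proof}
The forgetful map $\tf_S \to \tf_{S_1}$ is a left inverse of $\alpha$.
Hence $\alpha(b)\cdot 1$ equals $b\cdot 1$ modulo monomials which contain a letter of $M_{S_2}$.
Consider a non-empty sum $\sum m_k \otimes b_k$, with distinct monomials $m_k$ and non-zero $b_k$, and let $n$ be the least length of an $m_k$.
The part of its image with exactly $n$ letters of $M_{S_2}$ is $\sum_{|m_k| = n} m_k(b_k\cdot 1)$, which is non-zero.
\end{proof}

\begin{lemma}
\label{lemma: faithful}
For every $N$, there is a configuration $a$ on a pointed set $S$ such that $\rho_a : P(\Sigma) \to \Uc(\tf_S)$ is $N$-faithful.
\end{lemma}
\begin{proof}
It suffices to prove the following, which we do by induction on $\#S$.
For every configuration $a$ on $S$, there are a configuration $a'$ on a pointed set $S'$ and a graded map $j : \tf_S \to \tf_{S'}$ such that $\rho_{a'} = j \circ \rho_a$, and such that $b \mapsto j(b)\cdot 1$ is injective on $\Uc(\tf_S)$.

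This is trivial if $\#S = 1$.
Otherwise choose $x \in S$, and let $(a_1,S_1,j_1)$ be such a triple for the restriction of $a$ to $S \smallsetminus x$.
Relabel $S_1$ so that its base point is $x$ and $S_1 \cap S = \{x\}$.
Let $a'$ be obtained from $a_1$ and $a$ by Lemma \ref{lemma: realization}(2).
Put $j := \alpha \circ j_1 \circ \pi+\mathrm{incl}$, where $\pi : \tf_S \to \tf_{S \smallsetminus x}$ is the forgetful map.
The two summands have commuting images, so $j$ is a homomorphism, and $\rho_{a'} = j \circ \rho_a$.

Recall that $\Uc(\tf_S) = \Uc(\ff_S) \otimes \Uc(\tf_{S \smallsetminus x})$.
Since $\pi$ kills $\ff_S$ and $\tf_{S \smallsetminus x}$ kills $1$, we have
\[ j(fh)\cdot 1 = f\,\alpha(j_1(h))\cdot 1 \qquad (f \in \Uc(\ff_S), \ h \in \Uc(\tf_{S \smallsetminus x})). \]
The required injectivity now follows from Lemma \ref{lemma: nesting}.
\end{proof}

\begin{lemma}
\label{lemma: wedge}
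If $R_i \to \Uc(\tf_{S_i})$ is $N$-faithful for $i = 1,2$, then so is the map $R_1 * R_2 \to \Uc(\tf_S)$ induced by the inclusions $S_i \subset S$.
\end{lemma}
\begin{proof}
A \emph{syllable} of a monomial in $M_S$ is a maximal run of letters from one $M_{S_i}$, and we call $i$ its side.
Order the shapes of monomials first by the number of syllables, and then lexicographically by the lengths of the syllables.

An element of $\tf_{S_i}$ of degree one acts on $M_S$ as left multiplication by an element of $M_{S_i}$ plus a derivation.
This derivation preserves the augmentation ideal of $M_{S_i}$ and kills the letters of the other side.
It therefore preserves the number of syllables and their sides.
For $b \in R_i$ of degree $d > 0$ and $m \in M_S$, it follows that
\[ b\cdot m = (b\cdot 1)\,m+\sum m' D(m), \]
where each $m' \in M_{S_i}$ has degree $< d$, and each $D$ is a composite of such derivations.

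Let $b_1,\ldots,b_n$ be homogeneous of positive degrees $d_1,\ldots,d_n$, taken alternately from $R_1$ and $R_2$.
By induction on $n$, the displayed formula gives
\[ b_1\cdots b_n\cdot 1 = (b_1\cdot 1)\cdots(b_n\cdot 1)+(\text{monomials of shape smaller than } (d_1,\ldots,d_n)). \]
In degrees $\leq N$, the leading term is injective on each alternating tensor product of homogeneous components, and different tensor products have leading terms with different shapes or sides.
The lemma follows by considering a non-zero component of maximal shape.
\end{proof}

\subsection{Independent Subspaces}

Two finite-dimensional subspaces $\Sigma_1,\Sigma_2 \subset \gf(K)$ will be called {\bf independent} if, for any configurations $a,b$ on the same set, there is a configuration $c$ with $\rho_c = \rho_a$ on $\Sigma_1$ and $\rho_c = \rho_b$ on $\Sigma_2$.
Configurations of two points show that $\Sigma_1 \cap \Sigma_2 = 0$ in this case.

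\begin{proposition}
\label{prop: independent}
If $\Sigma_1,\Sigma_2$ are independent, then $\pf(\Sigma_1 \oplus \Sigma_2) = \pf(\Sigma_1) * \pf(\Sigma_2)$.
\end{proposition}
\begin{proof}
The natural map from right to left is surjective.
Given $N$, choose an $N$-faithful configuration for $\Sigma_i$ on a pointed set $S_i$ by Lemma \ref{lemma: faithful}, with $S_1 \cap S_2 = \{x\}$.
By Lemma \ref{lemma: realization}(1), extend it to $S_1 \cup S_2$ so that $\Sigma_i$ vanishes on all new edges.
By independence, one configuration $c$ has both of these patterns.
Then $\rho_c$ is injective on $P(\Sigma_1) * P(\Sigma_2)$ in degrees $\leq N$, by Lemma \ref{lemma: wedge}.
\end{proof}

We also need to pass to subspaces of $\Sigma_1 \oplus \Sigma_2$.
The following Kurosh theorem was proved by {\sc Blumer} \cite{Blu} for factors all of whose subalgebras generated in degree one are quadratic.
We need it without that assumption.
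We write $\langle W \rangle$ for the Lie subalgebra generated by $W$.

\begin{lemma}
\label{lemma: Kurosh}
Let $\hf_1,\hf_2$ be Lie algebras generated by finite-dimensional spaces $W_1,W_2$ of degree one, and let $W \subset W_1 \oplus W_2$ be a subspace.
Then the subalgebra $\langle W \rangle$ of $\hf_1 * \hf_2$ is the free product of $\langle W \cap W_1\rangle$, $\langle W \cap W_2\rangle$ and a free Lie algebra generated in degree one.
\end{lemma}
\begin{proof}
Suppose first that $W = \ker\lambda$ is a hyperplane, and put $\hf_i' := \langle W \cap W_i\rangle$.
If $\lambda$ vanishes on one $W_i$, then $\langle W \rangle = \hf_1' * \hf_2'$.
Otherwise, choose $x_i \in W_i$ with $\lambda(x_i) = 1$, and let $\kf_i$ be the kernel of the homomorphism $\hf_i \to \F$ defined by $\lambda$.
On $\kf := \kf_1 * \kf_2 * \F y$, define a derivation $D$ by
\[ D(u) = [x_1,u] \ \ (u \in \kf_1), \qquad D(u) = [x_2,u]+[y,u] \ \ (u \in \kf_2), \qquad D(y) = 0. \]
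There is a homomorphism $\hf_1 * \hf_2 \to \kf \rtimes \F D$ which is the identity on each $\kf_i$, with $x_1 \mapsto D$ and $x_2 \mapsto D-y$.
It sends $x_1-x_2$ to $y$.
Since $\hf_1' * \hf_2' * \F y$ embeds in $\kf$, we obtain $\langle W \rangle = \hf_1' * \hf_2' * \F(x_1-x_2)$.

In general, we use induction on $\dim(W_1 \oplus W_2)$.
We may assume that $W$ lies in a hyperplane.
This hyperplane generates either $\hf_1' * \hf_2'$ or $\hf_1' * (\hf_2' * \F y)$, and the induction hypothesis applies to this free product.
In the second case, we conclude by applying it once more to $\hf_2' * \F y$.
\end{proof}

\section{Detecting Valuations}
\label{section: valuations}

\subsection{The Key Lemma}

We regard $(K,\varphi)$ as a first-order structure, with one predicate for each fibre of $\varphi$.
An elementary extension $(K^*,\varphi^*)$ is admissible and has the same patterns as $(K,\varphi)$.
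Hence the corresponding subspace $\Sigma^* \subset \gf(K^*)$ satisfies $\pf(\Sigma^*) = \pf(\Sigma)$.

The passage from a topology to a subring of an elementary extension, which we use below, is the method of {\sc Prestel-Ziegler} \cite{PZ}.
The idea of recognizing a finite intersection of valuation rings by finitely many M\"obius transformations appears in the work of {\sc Johnson} \cite{Joh}.

\begin{lemma}[Key Lemma]
\label{lemma: key}
If $\Sigma \neq 0$, then at least one of the following holds:
\begin{enumerate}
\item One has $\Sigma = \Sigma_1 \oplus \Sigma_2$, where $\Sigma_1,\Sigma_2$ are independent and $\dim\Sigma_2 = 1$.
\item Over some elementary extension, one has $\Sigma^* \subset \Sigma_1 \oplus \Sigma_2$, where $\Sigma_1,\Sigma_2 \subset \gf(K^*)$ are independent and neither of them contains $\Sigma^*$.
\item The subgroup $T$ is open for the topology of a non-trivial valuation of $K$.
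\end{enumerate}
\end{lemma}
\begin{proof}
We distinguish two cases.

\vskip 6pt
\noindent\underline{\bf Case $1+B_A+B_A \not\subset T$ for every finite $A$}.
Given $A$, choose $x,z \in B_A$ with $1+x+z \notin T$.
We may assume that $1+x+z \neq 0$.
Indeed, otherwise we replace $x$ by $x+\varepsilon$, where $\varepsilon \in K^\times \smallsetminus T$ lies in $B_{A'}$ for $A' = \{a/(1+ax) : a \in A\}$; such an $\varepsilon$ exists by Lemma \ref{lemma: Ramsey}(2).
Since $V$ is finite and the sets $A$ are directed, there is a single non-zero $w \in V$ such that every $B_A$ contains elements $x,z$ with $\varphi(1+x+z) = w$.

Let $a$ be a configuration, let $\{i,j\}$ be an edge, and put $d := a_i-a_j$.
Let $A$ consist of the elements $d/(a_i-a_k)$ and $-d/(a_j-a_k)$ for $k \neq i,j$, and choose $x,z \in B_A$ as above.
Replace $a_i$ by $a_i+dx$ and $a_j$ by $a_j-dz$.
This adds $w$ to the colour of $\{i,j\}$, and it changes no other colour.
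By repeating this, we can add arbitrary multiples of $w$ to all edges separately.
Thus (1) holds, with $\Sigma_1$ the annihilator of $w$ and $\Sigma_2$ any complement.

\vskip 6pt
\noindent\underline{\bf Case $1+B_{A_0}+B_{A_0} \subset T$ for some finite $A_0$}.
We may assume that $A_0 = -A_0$.
Put $A_1 := \pm(\{1\} \cup (1+A_0))$ and $B := B_{A_1}$.

\begin{claim*}
The sets $B_A$ form a basis of neighbourhoods of $0$ for a non-discrete Hausdorff field topology $\mathcal{T}$ on $K$.
The subgroup $T$ is open, the neighbourhood $B$ is bounded, and $1+B\cdot B \subset T$.
\end{claim*}
\begin{proof}
We have $cB_A = B_{c^{-1}A}$ for $c \in K^\times$, and $B_{AA_0}+B_{AA_0} \subset B_A$ by assumption.
Also $B_A \neq \{0\}$ by Lemma \ref{lemma: Ramsey}, while $-1/a \notin B_{\{a\}}$.
So we obtain a non-discrete Hausdorff group topology which is invariant under scaling, and $T$ is open.

If $x \in B_{\{1\} \cup (1+A)}$, then $x/(1+x) \in B_A$.
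This shows that inversion is continuous at $1$.
Together with the identity
\[ 1-xz = (1+x)(1+z)\Big(1-\frac{x}{1+x}-\frac{z}{1+z}\Big), \]
it also shows that $1+B\cdot B \subset T$.
Therefore $B_{AA_1}\cdot B \subset B_A$ for all $A$.
Hence $B$ is bounded and multiplication is continuous.
\end{proof}

Let $K^*$ be a $|K|^+$-saturated elementary extension, and put $R := \bigcup_{c \in K^\times} cB^*$.
A subset of $K$ is bounded if and only if it lies in some $cB$.
Finite sets are bounded, and so are sums and products of bounded sets.
Hence $R$ is a subring of $K^*$ which contains $K$.
By saturation, there is a non-zero $\varepsilon \in \bigcap_{c \in K^\times} cB^*$, and the claim gives
\begin{equation}
\label{eq: open}
1+\varepsilon R \subset T^*.
\end{equation}
In particular $R \neq K^*$.

\begin{claim*}
The ring $R$ is a finite intersection of non-trivial valuation rings of $K^*$.
\end{claim*}
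\begin{proof}
Let $\Lambda = \{(\lambda_i,\mu_i)\}_{i \leq n}$ be given by Lemma \ref{lemma: Ramsey}(1) for $A_1$.
The conclusion of that lemma is first order.
So for every $y \in K^*$ there is an $i$ such that $e = \lambda_i+\mu_iy$ is non-zero and $1/e, \ y/e \in R$.
Since $\lambda_i(1/e)+\mu_i(y/e) = 1$, no maximal ideal $\nf$ of $R$ contains both of these elements.
Thus $y$ or $1/y$ lies in $R_\nf$.
Hence $R_\nf$ is a valuation ring of $K^*$, and it is non-trivial because $R$ is not a field.

Suppose that $R$ has $n$ distinct maximal ideals $\nf_1,\ldots,\nf_n$.
Choose $r,s \in R$ with $s \neq 0$ and $(r,s) \equiv (-\lambda_i,\mu_i)$ modulo $\nf_i$ for all $i$.
Taking $y = r/s$ above, we find an $i$ such that $r,s \in (\lambda_is+\mu_ir)R \subset \nf_i$.
Then $\lambda_i,\mu_i \in \nf_i \cap K = 0$, which is a contradiction.
So $R = \bigcap_\nf R_\nf$ is a finite intersection.
\end{proof}

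Let $\mathcal{T}_1,\ldots,\mathcal{T}_m$ be the distinct topologies on $K^*$ defined by these valuation rings.
By \eqref{eq: open}, there are $\mathcal{T}_j$-open subgroups $H_j \subset (K^*)^\times$ with $\bigcap H_j \subset T^*$.
By the approximation theorem for independent valuations \cite[Theorem 2.4.1]{EP}, one has $(K^*)^\times/\bigcap H_j = \prod (K^*)^\times/H_j$.
Hence $\varphi^* = \sum \varphi_j$, where $\varphi_j : (K^*)^\times \to V$ is a homomorphism which kills $H_j$.

Suppose that two of the $\varphi_j$ are non-zero, say $\varphi_1$ and $\varphi_2$.
Let $\Sigma_1$, resp. $\Sigma_2$, be the space of composites of $\varphi_1$, resp. $\sum_{j \geq 2}\varphi_j$, with linear forms on $V$.
These spaces are independent, since we can approximate one configuration in $\mathcal{T}_1$ and another in $\mathcal{T}_2,\ldots,\mathcal{T}_m$.
Their sum contains $\Sigma^*$, and both projections of $\Sigma^*$ are non-zero.
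Thus (2) holds.

Otherwise, $T^*$ is open for a single valuation topology.
Then $B^*$ is a neighbourhood of $0$ for this valuation, so there is a $c \neq 0$ with $1/y \in cB^*$ for all $y \notin B^*$.
This statement is first order, so it holds in $K$ as well.
Every $\mathcal{T}$-neighbourhood of $0$ contains a non-zero multiple of $B$.
Hence the inverse of the complement of each such neighbourhood is bounded, which means that $\mathcal{T}$ is a V-topology.
By the theorem of Kowalsky-D\"urbaum \cite[Theorem B.1]{EP}, $\mathcal{T}$ is induced by a non-trivial valuation or by an embedding in $\mathbb{C}$.
In the latter case, $K$ contains $\overline{\mathbb{Q}}$, so $K^\times$ is dense in the connected group $\mathbb{C}^\times$ and has no proper open subgroup.
As $T \neq K^\times$, assertion (3) holds.
\end{proof}

\subsection{Wild Elements}

Openness of $T$ for a valuation $v$ does not imply $\Sigma \subset \D_v$ when the residue characteristic is $\ell$.
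We will show that the additional elements contribute a free factor.

In this subsection, $v$ is a non-trivial real-valued valuation of $K$ for which $T$ is open.
For a real number $\delta \geq 0$, put
\[ \mf_\delta := \{x : v(x) > \delta\}, \qquad W_\delta := \varphi(1+\mf_\delta), \]
and let $\Sigma^\delta \subset \Sigma$ be the annihilator of $W_\delta$.
Thus $\Sigma^0 = \Sigma \cap \D_v$, and $W_\delta = 0$ for large $\delta$.
We call $\gamma > 0$ a {\bf break} if $\Sigma^\gamma \neq \Sigma^{<\gamma} := \bigcup_{\delta < \gamma}\Sigma^\delta$.
There are finitely many breaks.
Since $\mf_\delta = \bigcup_{\delta' > \delta}\mf_{\delta'}$, the filtration $\Sigma^\delta$ changes only at the breaks.

\begin{lemma}
\label{lemma: wild}
For every $n$, there is a dense Zariski-open subset $X_n \subset \mathbb{A}^n_{Kv}$, whose complement is a finite union of linear subspaces, with the following property.
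If $u_1,\ldots,u_n \in \Oc_v$ have residue $(\bar u_j) \in X_n$, then for all $\delta \geq 0$ the map
\[ \mf_\delta \to W_\delta^n, \qquad \xi \mapsto (\varphi(1+u_j\xi))_j \]
is surjective.
\end{lemma}
\begin{proof}
For a break $\gamma$, let $E_\gamma$ be the group of additive maps $\mf_{\gamma/2}/\mf_\gamma \to \F$, modulo those which vanish on $\mf_\beta$ for some $\beta \in [\gamma/2,\gamma)$.
The ring $\Oc_v$ acts on $E_\gamma$ by precomposition, and $\mf_v$ acts by zero.
So $E_\gamma$ is a vector space over $Kv$.
For $\sigma \in \Sigma^\gamma$, the map $x \mapsto \sigma(1+x)$ is additive on $\mf_{\gamma/2}$.
Its class $e_\sigma \in E_\gamma$ vanishes if and only if $\sigma \in \Sigma^{<\gamma}$.
Define $X_n$ by the finitely many conditions
\[ \sum_j \bar u_j\, e_{\sigma_j} \neq 0, \]
where $\gamma$ is a break and $\sigma_1,\ldots,\sigma_n \in \Sigma^\gamma$ are not all in $\Sigma^{<\gamma}$.

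Let $(\bar u_j) \in X_n$, let $\gamma$ be a break, and let $\beta < \gamma$ be close enough to $\gamma$ that $\beta \geq \gamma/2$ and $\Sigma^\beta = \Sigma^{<\gamma}$.
The map $\eta \mapsto (\varphi(1+u_j\eta))_j$ from $\mf_\beta$ to $(W_\beta/W_\gamma)^n$ is additive.
By the definition of $X_n$, no non-zero linear form kills its image, so it is surjective.
Now
\[ 1+u_j(\xi+\eta) = (1+u_j\xi)(1+u_j'\eta), \]
where $u_j' = u_j/(1+u_j\xi)$ has the same residue as $u_j$.
We can therefore reach any element of $W_\delta^n$ by successive corrections, treating the breaks $\gamma > \delta$ in increasing order.
\end{proof}

\begin{proposition}
\label{prop: wild}
Let $\bar\Sigma$ be the image of $\Sigma^0$ in $\gf(Kv)$, and assume that $\pf(\bar\Sigma)$ is elementary.
Then $\pf(\Sigma)$ is the free product of $\pf(\Sigma^0)$ and the free Lie algebra on a complement of $\Sigma^0$ in $\Sigma$.
In particular, $\pf(\Sigma)$ is elementary.
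\end{proposition}
\begin{proof}
Choose a basis $w_1,\ldots,w_d$ of $W_0$, and elements $\sigma_1,\ldots,\sigma_d \in \Sigma$ dual to it.
They span a complement of $\Sigma^0$.
Put $e := \dim(\Sigma \cap \I_v)$, and fix $N$.
We will construct a configuration which is $N$-faithful for $P(\Sigma^0) * \F\langle\sigma_1,\ldots,\sigma_d\rangle$.

\vskip 6pt
\noindent\emph{The points with distinct residues.}
Choose an $N$-faithful configuration $\bar a$ for $\bar\Sigma$ on a pointed set $(C,x)$.
By Lemma \ref{lemma: realization}(1), add points $\bar s_1,\ldots,\bar s_d \in Kv$ so that $\bar\Sigma$ vanishes on all new edges.
There are infinitely many choices at each step, so the possible tuples are Zariski dense.
We may thus assume that
\[ \big(1/(\bar a_t-\bar s_j)\big)_{j \leq d} \in X_d \quad (t \in C), \qquad \big(1/(\bar s_k-\bar s_j)\big)_{j < k} \in X_{k-1} \quad (2 \leq k \leq d). \]
Lift all points to $\Oc_v$.
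Every edge at a point $s_j$ now has its colour in $W_0$.
Moving a point $b$ by $\xi$ adds $\varphi(1+\xi/(b-s_j))$ to the colour of $b-s_j$.
So by Lemma \ref{lemma: wild}, we may move first $s_2,\ldots,s_d$ and then the $a_t$ inside their residue classes to arrange that
\begin{equation}
\label{eq: colours}
\varphi(a_x-s_j) = w_j, \ \text{ and all other edges at $s_1,\ldots,s_d$ have colour $0$.}
\end{equation}

\vskip 6pt
\noindent\emph{The points near $a_x$.}
Next we add points $y_i = a_x+\pi_i$ for $i = 1,\ldots,e$, such that \eqref{eq: colours} remains true, such that $0 < v(\pi_1) < \cdots < v(\pi_e)$, and such that $\sigma \mapsto (\sigma(\pi_i))_i$ is injective on $\Sigma \cap \I_v$.

Suppose that $vK$ is dense in $\mathbb{R}$.
Choose $\delta > 0$ with $W_\delta = W_0$.
Since $\ell\cdot vK$ is dense as well, the last two conditions can be met with $v(\pi_e) < \delta$.
Lemma \ref{lemma: wild} then allows us to move each $y_i$ by an element of $\mf_\delta$ so that $\varphi(y_i-s_j) = 0$ for all $j$.
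This does not change $v(\pi_i)$.

Suppose instead that $vK$ is discrete, and normalize it to be $\Z$.
Then $e \leq 1$, and we may assume $e = 1$.
By Lemma \ref{lemma: wild}, there is a point $y_1 \in a_x+\mf_0$ with $\varphi(y_1-s_j) = 0$ for all $j$.
If $v(y_1-a_x) = 1$, we are done.
Otherwise, note that moving $y_1$ changes these colours modulo $W_1$ through an additive map $\mf_0/\mf_1 \to (W_0/W_1)^d$.
Its kernel is non-zero because $Kv$ is infinite.
Move $y_1$ by an element of value $1$ in this kernel, and restore the colours by an element of $\mf_1$, using Lemma \ref{lemma: wild} again.
Then $v(y_1-a_x) = 1$.

\vskip 6pt
\noindent\emph{Faithfulness.}
Let $S_1$ index the points $a_t$ and $y_i$, let $S_2$ index $a_x$ and the $s_j$, and let $\rho$ be the pattern on $S = S_1 \cup S_2$.
By \eqref{eq: colours}, we have $\rho(\Sigma^0) \subset \tf_{S_1}$.
Since $\Sigma^0$ kills $1+\mf_v$, the map $\rho$ on $\Sigma^0$ is obtained from $\rho_{\bar a}$ by applying the formula of Lemma \ref{lemma: realization}(2) successively with the two-point configurations $(a_x,y_1),\ldots,(a_x,y_e)$.
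By Lemma \ref{lemma: residue}, the map $\sigma \mapsto \bar\sigma+\sum\sigma(\pi_i)z_i$ identifies $P(\Sigma^0)$ with $P(\bar\Sigma) \otimes \F[z_1,\ldots,z_e]$.
Applying Lemma \ref{lemma: nesting} $e$ times, we see that $\rho : P(\Sigma^0) \to \Uc(\tf_{S_1})$ is $N$-faithful.

Let $Y_j$ be the letter of the edge from $a_x$ to $s_j$.
By \eqref{eq: colours}, one has $\rho(\sigma_j) \in Y_j+\tf_{S_1}$, and the action of $\tf_{S_1}$ on $M_S$ preserves the degree in the $Y_j$.
Let $b \in P(\Sigma^0) * \F\langle\sigma_1,\ldots,\sigma_d\rangle$ be non-zero of degree $\leq N$, and let $b'$ be its part of top degree $n$ in the $\sigma_j$.
The part of $\rho(b)\cdot 1$ of degree $n$ in the $Y_j$ is obtained from $b'$ by substituting $Y_j$ for $\sigma_j$ and applying the result to $1$.
This is non-zero by Lemma \ref{lemma: wedge}.
Since $N$ was arbitrary, the first assertion follows.
The second follows from the first and Lemma \ref{lemma: residue}.
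\end{proof}

\section{Proofs of Main Theorems}

\subsection{The Lie Algebra of Patterns}

All three main theorems will be deduced from the following result, which holds in every characteristic.

\begin{theorem}
\label{theorem: elementary}
Let $K$ be an admissible field, and let $\Sigma \subset \gf(K)$ be finite-dimensional.
Then $\pf(\Sigma)$ is elementary.
\end{theorem}
\begin{proof}
We use induction on $r = \dim\Sigma$, for all admissible fields at once.
The case $r \leq 1$ is trivial, so assume $r \geq 2$.

The intersection of a chain of valuation rings is a valuation ring, whose maximal ideal is the union of their maximal ideals.
By Zorn's lemma, there is a minimal valuation ring $\Oc_u$ with $\Sigma \subset \D_u$.
By Lemma \ref{lemma: residue}, it suffices to treat the image of $\Sigma$ in $\gf(Ku)$, and by induction we may assume that this image has dimension $r$.
After replacing $K$ by $Ku$, Fact \ref{fact: residue} allows us to assume that
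\begin{equation}
\label{eq: minimal}
\Sigma \not\subset \D_v \ \text{ for every non-trivial valuation $v$ of $K$.}
\end{equation}
We now apply Lemma \ref{lemma: key}.

In case (1), Proposition \ref{prop: independent} gives $\pf(\Sigma) = \pf(\Sigma_1) * \F$, which is elementary by induction.

In case (2), Proposition \ref{prop: independent} and Lemma \ref{lemma: Kurosh} show that $\pf(\Sigma) = \pf(\Sigma^*)$ is the free product of $\pf(\Sigma^* \cap \Sigma_1)$, $\pf(\Sigma^* \cap \Sigma_2)$ and a free Lie algebra.
Both intersections have dimension $< r$, so we conclude by induction.

In case (3), choose a valuation $v$ and $\gamma > 0$ in $vK$ such that $1+x \in T$ whenever $v(x) > \gamma$.
The convex subgroup generated by $\gamma$ is all of $vK$, for otherwise the associated coarsening would contradict \eqref{eq: minimal}.
Hence $vK$ has a largest proper convex subgroup.
The associated coarsening has rank one and defines the same topology, so we may assume that $v$ is real-valued.
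By \eqref{eq: minimal}, the image of $\Sigma \cap \D_v$ in $\gf(Kv)$ has dimension $< r$.
The induction hypothesis and Proposition \ref{prop: wild} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main: finite}}

From now on, $K$ is admissible of characteristic $\neq \ell$.
We need two results of Topaz, namely \cite[Theorem 4]{Top2} and \cite[Theorem 3]{Top1}, in the form stated in \cite[Fact 1.2 and Theorem 2.3]{Top3}.

\begin{fact}
\label{fact: C-pairs}
Let $(\sigma,\tau)$ be a C-pair in $\gf(K)$.
Then the following hold:
\begin{enumerate}
\item The elements $\sigma,\tau$ have lifts to $G$ whose commutator lies in $G_{(3)}$.
\item There is a valuation $v$ such that $\sigma,\tau \in \D_v$, and such that $\sigma,\tau$ are linearly dependent modulo $\I_v$.
\end{enumerate}
\end{fact}

By Theorem \ref{theorem: elementary}, the algebra $P(\Sigma)$ has a presentation of the form stated in Theorem \ref{main: finite}.
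Adjacent generators form C-pairs by Lemma \ref{lemma: degree two}, so they commute in $\gr\F[[G]]$ by Fact \ref{fact: C-pairs}(1).
We obtain a homomorphism
\[ \iota : P(\Sigma) \to \gr\F[[G]] \]
whose image is the subalgebra generated by $\Sigma$.
It remains to show that $\iota$ is injective.

Let $k \subset K$ be algebraically closed.
A configuration $a$ on $S$ is a $K$-point of the $k$-variety $\Conf_S$, so it induces a continuous homomorphism $G \to \Pi_S$.
The Kummer class of $z_i-z_j$ pulls back to that of $a_i-a_j$.
By Fact \ref{fact: braids}(3), we get a homomorphism $\gr\F[[G]] \to \Uc(\tf_S)$ whose composite with $\iota$ is $\rho_a$.
For every $N$, some $\rho_a$ is injective in degrees $\leq N$.
Hence $\iota$ is injective, and Theorem \ref{main: finite} is proved.

\subsection{Proof of Theorem \ref{main: presentation}}

The stated relations hold by Fact \ref{fact: residue} and Fact \ref{fact: C-pairs}(1).
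Conversely, an element of the tensor algebra of $\gf(K)$ involves only a finite-dimensional subspace $\Sigma$.
If it maps to zero in $\Ac(K)$, then by the preceding proof it lies in the ideal generated by the commutators of C-pairs.
By Fact \ref{fact: C-pairs}(2), each non-zero commutator of a C-pair equals $\sigma\tau-\tau\sigma$ for some valuation $v$ and some $\sigma \in \I_v$, $\tau \in \D_v$.
This proves Theorem \ref{main: presentation}.

\subsection{Proof of Theorem \ref{main: consequences}}

We treat the three assertions in order.

\vskip 6pt
\noindent\emph{Proof of (1).}
The algebras in Theorem \ref{main: finite} are Koszul by {\sc Fr\"oberg} \cite{Fro}.
This means that $\operatorname{Tor}_i(\F,\F)$ is concentrated in degree $i$ for all $i$, and this property passes to directed unions.

\vskip 6pt
\noindent\emph{Proof of (2).}
We first show that $H_2([\hf,\hf],\F) = 0$ for every elementary Lie algebra $\hf$.
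A direct factor $\F$ does not change the commutator subalgebra.
If $\hf = \hf_1 * \hf_2$, then Shapiro's lemma and the Mayer-Vietoris sequence give
\[ H_2([\hf,\hf],\F) = H_2(\hf,\Sym\hf^{\rm ab}) = \bigoplus_{i = 1,2} H_2(\hf_i,\Sym\hf^{\rm ab}). \]
As an $\hf_i$-module, $\Sym\hf^{\rm ab}$ is a direct sum of copies of $\Sym\hf_i^{\rm ab}$.
So the right side vanishes by induction.

By the proof of Theorem \ref{main: finite}, $\Lc(K)$ is the directed union of the elementary Lie algebras $\pf(\Sigma)$.
Homology commutes with directed unions, so $H_2([\Lc(K),\Lc(K)],\F) = 0$.
A positively graded Lie algebra with vanishing $H_2$ is free.

\vskip 6pt
\noindent\emph{Proof of (3).}
Let $\Sigma$ be the span of the images of the $g_i$.
By assumption, its graph $\Gamma$ has no edges, so $\Sigma$ generates a free algebra.
Let $F$ be the free pro-$\ell$ group of rank $r$, and map its generators to the $g_i$.
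Since $\gr\F[[F]]$ is the free algebra on $r$ generators, the induced map $\gr\F[[F]] \to \gr\F[[G]]$ is injective.
Hence the preimage of $G_{(n)}$ in $F$ is $F_{(n)}$ for all $n$.
As $\bigcap_n F_{(n)} = 1$, the map $F \to G$ is injective.
This completes the proof of Theorem \ref{main: consequences}.

\end{document}
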